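\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip.14cm}
\newcommand{\indiq}{{\bf 1}}

\begin{document}

\title{On explosive percolation in scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Cho-Kim-Park-Kahng-Kim \cite{ckpkk} and Radicchi-Fortunato \cite{rf} suggest that
the Achlioptas product rule gives a scale-free network a positive percolation threshold when its exponent
$\lambda$ exceeds some $\lambda_c\in(2,3)$. Adapting the gelation argument of Fournier \cite{f},
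we prove for the model of \cite{ckpkk} that $\lambda_c=7/3$, and that the threshold vanishes at $\lambda=7/3$.
We also show that when $\lambda\in(2,7/3]$ and $t>0$ is small, the largest component after $tn$ steps has
size of order $t^{1/(5-2\lambda)}n$, where $n$ is the number of vertices.
\end{abstract}

\maketitle

\section{Introduction}
The Achlioptas process with the product rule \cite{ads} builds a graph on $n$ vertices one edge at a time.
Two random edges are proposed at each step, and we keep the one that minimizes the product of the sizes
of the components of its endpoints. In the scale-free version, each endpoint is the vertex $i$ with probability
proportional to a weight
\begin{equation}\label{sf}
w_i \propto (i+i_0)^{-1/(\lambda-1)},
\end{equation}
where $\lambda>2$ and where $0\leq i_0=o(n)$ is an optional cutoff. The review \cite{dgna} describes the large
physical literature on such models, known as \textit{explosive percolation}. We write $L_n(t)$ for the number
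of vertices of the largest component after $\lfloor tn\rfloor$ steps. The \textit{percolation threshold} is
$$
t_c=\sup\{t\geq 0 : L_n(t)/n\to 0 \hbox{ in probability}\}.
$$

If the first edge is always kept, we essentially get the Chung-Lu graph \cite{cl}. Then $t_c=0$ if and only if
$\lambda\leq 3$, and for $\lambda\in(2,3)$ and $t$ small, $L_n(t)$ is of order $t^{1/(3-\lambda)}n$.
See Cohen-ben Avraham-Havlin \cite{cbh} and Bollob\'as-Janson-Riordan \cite{bjr}.
Under the product rule, the hubs still favor a giant component, while the choice works against it.
Cho-Kim-Park-Kahng-Kim \cite{ckpkk} observed numerically in 2009 that $t_c$ becomes positive above some
$\lambda_c$, which they located between $2.3$ and $2.4$. Radicchi-Fortunato \cite{rf} found
$\lambda_c\simeq 2.2$ for a variant based on the configuration model. To our knowledge, the value of $\lambda_c$
has remained open, and $t_c>0$ has not been proved for any $\lambda<3$.

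\vip

The rigorous results we know of concern equal weights. Spencer-Wormald \cite{sw} located the threshold of
bounded-size rules by following the second moment of the component sizes.
Riordan-Warnke proved that no rule produces a jump at the threshold \cite{rw1}, and that the product rule
has a deterministic limit until this moment blows up \cite{rw2}. Closer to our question,
da Costa-Dorogovtsev-Goltsev-Mendes \cite{cdgm} studied by formal methods another rule, with equal weights
but with power-law initial component sizes, and the exponent $7/3$ already appears there as a borderline.
In all these works, the rule compares the very quantities that determine how often components are drawn.
This fails under \eqref{sf}: components are drawn according to their \textit{weight}, the rule only sees their
\textit{size}, and a hub initially looks like any other vertex.

\vip

We prove that $t_c>0$ if and only if $\lambda>7/3$.
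The main tool is taken from the proof of gelation for the Smoluchowski equation given by Fournier \cite{f},
which refines that of Escobedo-Mischler-Perthame \cite{emp}. In \cite{f}, the time integral of the squared
concentration in each window of sizes is bounded by counting what can go through this window, and the windows are then
summed with a weighted Cauchy-Schwarz inequality. We use this idea to \textit{exclude} gelation.
Applied to the components of large weight, it shows that they spend too little time with a small size
to escape the rule. As a result, a bounded moment of any order $p>4/3$ for the weights implies that $t_c>0$.

\vip

We also find the order of the giant component when $\lambda\leq 7/3$: the classical exponent $1/(3-\lambda)$
is replaced by $1/(5-2\lambda)$. When $\lambda<7/3$, the mere fact that $t_c=0$ follows easily from a counting argument
of \cite{rw1}. The case $\lambda=7/3$ needs a separate proof, based on a logarithmic gain in the product rule.
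We do not study the nature of the transition when $\lambda>7/3$, nor the variant of \cite{rf}.

\section{Main result and proof}

For each $n$, we are given weights $w_1,\dots,w_n>0$, depending on $n$, with $\sum_i w_i=n$. We denote by $\pi$
the probability on $\{1,\dots,n\}$ defined by $\pi(i)=w_i/n$. An event holds \textit{whp} if its probability tends
to $1$ as $n\to\infty$, all the other parameters being fixed.

\begin{defi}\label{proc}
The graph $G_0$ has vertex set $\{1,\dots,n\}$ and no edge. Let $S_k(v)$ be the size (number of vertices)
and $W_k(v)$ the total weight of the component of $v$ in $G_k$. To build $G_{k+1}$, we draw $v_1,\dots,v_4$
independently with law $\pi$ and add to $G_k$ an edge $vv'\in\{v_1v_2,v_3v_4\}$ minimizing $S_k(v)S_k(v')$.
Ties are broken in any non-anticipating way. Loops and multiple edges are allowed.
\end{defi}

We call $(\cF_k)_{k\geq0}$ the filtration of the process, and \textit{time $t$} means step $\lfloor tn\rfloor$.
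The size and the weight of a component $\Gamma$ are written $S_\Gamma$ and $W_\Gamma=n\pi(\Gamma)$.

\begin{defi}\label{dsf}
The weights are scale-free with exponent $\lambda=2+\theta$, where $\theta>0$, if there is $C_0\geq1$ such that
\begin{equation}\label{up}
w_i\leq C_0 (n/i)^{1/(1+\theta)} \quad \hbox{for all $1\leq i\leq n$,}
\end{equation}
and such that for each $u\in(0,1]$ and all $n$ large enough, there is a set of vertices $H_u$ with
\begin{equation}\label{low}
\pi(H_u)\geq u \quad \hbox{and}\quad |H_u|\leq C_0 u^{1+1/\theta}n.
\end{equation}
\end{defi}

It follows from \eqref{up} that $\max_i w_i=o(n)$, and that there is $c_0>0$ such that $|H|\geq c_0n$ as soon as
$\pi(H)>1/2$.

\begin{ex}
The weights \eqref{sf} are scale-free with exponent $\lambda$, for any $0\leq i_0=o(n)$. Indeed, with
$\mu=1/(\lambda-1)$, we have $\sum_{i\leq xn}(i+i_0)^{-\mu}\sim (xn)^{1-\mu}/(1-\mu)$ for each $x\in(0,1]$.
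This gives \eqref{up}, as well as \eqref{low} with $H_u=\{i\leq n: i\leq (2u)^{1+1/\theta}n\}$.
\end{ex}

We will often use the two following facts. The second one is the argument of \cite[Lemma 4]{rw1}, and it holds
whatever the rule used to choose between the two edges.

\begin{rk}\label{tr}
Fix $h,T,u>0$ and $t\geq 0$.

(a) If $E_k\in\cF_{k+1}$ are events of which at most $hn$ can occur, then
$\sum_{k<Tn}\PP(E_k|\cF_k)\leq 2hn$ whp.

(b) Let $H$ be a set of vertices known at time $t$. Then whp, if $\pi(H)\geq u$ and if $H$ meets at most $hn$
components at time $t$, some component $\Gamma$ satisfies $\pi(\Gamma)\geq u/2$ at time $t+9h/u^4$.
\end{rk}

\begin{proof}
For (a), note that $\sum_{k<Tn}(\indiq_{E_k}-\PP(E_k|\cF_k))$ is centered, with variance $O(n)$.
For (b), as long as there is no such component, each proposed edge joins two distinct components meeting $H$
with probability at least $u^2/2$. Hence the number of components meeting $H$ decreases with probability at least
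$u^4/4$, and we apply (a).
\end{proof}

We can now state our main result.

\begin{thm}\label{mr}
Assume that the weights are scale-free with exponent $\lambda>2$.

\vip

(i) If $\lambda>7/3$, there is $t>0$ such that $L_n(t)/\sqrt n$ is bounded in probability. Hence $t_c>0$.

\vip

(ii) If $\lambda\leq 7/3$, then $t_c=0$. More precisely, there are $c,C,t_0>0$ such that for each $t\in(0,t_0]$, whp,
$$
c\, t^{1/(5-2\lambda)}\leq \frac{L_n(t)}{n}\leq C\, t^{1/(5-2\lambda)}.
$$
\end{thm}

Point (i) is proved in this section. Point (ii) follows from Propositions \ref{ub}, \ref{lb} and \ref{crit}.
The next estimate on the weights of the components is the central one.

\begin{prop}\label{key}
Fix $p\in(1,2)$, $\sigma\in(1/2,1]$, $A\in[1,\infty)$ and $K\in[16,\infty]$, assume that $\max_i w_i\leq n/32$, and set
$$
M_k=\sum_v\pi(v)(W_k(v)\land A)^{p-1}\quad \hbox{and}\quad Z_k=\sum_v \pi(v)(S_k(v)\land K)^\sigma.
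$$
Let $\tau\leq n$ be a stopping time such that $Z_k\leq 2$ for all $k<\tau$. There is $C_*\geq 1$, depending only on
$p$ and $\sigma$, such that
$$
M_\tau\leq C_*M_0+C_*\frac{A^{2-p}}{K^\sigma n}\sum_{k<\tau}M_k^2+R,
$$
for some random variable $R$ with $\E[R]=0$ and $\E[R^2]\leq C_*A^{2p}/n$.
\end{prop}

\begin{proof}
The constants $C$ depend only on $p$ and $\sigma$. We write $\hat x=x\land A$. The letters $a,b$ run over
the numbers $2^j\leq A$ with $j\in\mathbb{Z}$, and $s$ runs over $\{1,2,4,\dots\}$.
A component is \textit{of type $(a,s)$} if its weight is at least $a$ and its size belongs to $[s,2s)$.
We call $P_k(a,s)$ the $\pi$-measure of the union of the components of type $(a,s)$ of $G_k$.

\vip

{\it Step 1.} Set $\delta=\sigma-1/2>0$. We first check that for $k<\tau$,
\begin{equation}\label{drift}
n\E[M_{k+1}-M_k|\cF_k]\leq C\sum_{a,s}a^ps^{-1-\delta}[P_k(a,s)]^2+C\frac{A^{2-p}}{K^\sigma}M_k^2.
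\end{equation}

Since $(xy)\land K\leq (x\land K)(y\land K)$ for $x,y\geq1$, the Markov inequality shows that the product of
the sizes at the ends of a proposed edge is at least $z$ with probability at most $Z_k^2(z\land K)^{-\sigma}$.
An edge can be added only if the other edge has a product at least as large. Thus for any symmetric $F\geq0$,
the added edge $e_k$ satisfies
\begin{equation}\label{sel}
\E[F(e_k)|\cF_k]\leq 8\sum_{v,v'}\pi(v)\pi(v')\frac{F(v,v')}{[(S_k(v)S_k(v'))\land K]^{\sigma}}.
\end{equation}
We have $nM_k=\sum_\Gamma\psi(W_\Gamma)$, where $\psi(x)=x\hat x^{p-1}$. For $0<y\leq x$,
\begin{equation}\label{inc}
0\leq \psi(x+y)-\psi(x)-\psi(y)\leq 3\hat x^{p-1}\hat y.
\end{equation}
Indeed, $x[((x+y)\land A)^{p-1}-\hat x^{p-1}]$ vanishes if $x\geq A$ and is at most $x^{p-1}y$ otherwise, while
$y[((x+y)\land A)^{p-1}-\hat y^{p-1}]$ vanishes if $y\geq A$ and is at most $2\hat x^{p-1}y$ otherwise.

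\vip

We insert \eqref{inc} in \eqref{sel} and use that $(z\land K)^{-\sigma}\leq z^{-\sigma}+K^{-\sigma}$.
Since $\hat y\leq A^{2-p}\hat y^{p-1}$, the term $K^{-\sigma}$ produces the last term of \eqref{drift}.
For the term $z^{-\sigma}$, we round $\hat x$, $\hat y$ and the two sizes down to powers of $2$. With
$Q(a)=a^{p/2}\sum_s s^{-\sigma}P_k(a,s)$, its contribution is at most
$$
C\sum_{b\leq a}\Big(\frac ba\Big)^{1-p/2}Q(a)Q(b)\leq C\sum_a [Q(a)]^2,
$$
because $p<2$. Finally, \eqref{drift} follows from the Cauchy-Schwarz inequality:
$$
[Q(a)]^2\leq a^p\Big(\sum_s s^{-\delta}\Big)\sum_s s^{-1-\delta}[P_k(a,s)]^2.
$$

{\it Step 2.} Let $E_k(a,s)$ be the event that $e_k$ merges a component of type $(a,s)$ of $G_k$ with another
component, and let $N(a,s)=\sum_{k<\tau}\indiq_{E_k(a,s)}$.

\vip

For $k<\tau$, each component satisfies $\pi(\Gamma)\leq 1/2$. Otherwise it would have more than $16$ vertices,
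and we would have $Z_k>16^\sigma/2>2$. Now $E_k(a,s)$ occurs if $v_1$ and $v_3$ lie in components of type $(a,s)$,
if $v_2$ is outside the component of $v_1$, and if $v_4$ is outside that of $v_3$. Therefore
$$
\PP(E_k(a,s)|\cF_k)\geq [P_k(a,s)]^2/4.
$$
We use this in \eqref{drift} and sum over $k<\tau$, to find
\begin{equation}\label{sum}
M_\tau\leq M_0+\frac Cn\sum_s s^{-1-\delta}\sum_a a^pN(a,s)+C\frac{A^{2-p}}{K^\sigma n}\sum_{k<\tau}M_k^2+R'.
\end{equation}
Here $R'$ is the value at step $\tau$ of a martingale issued from $0$. Its increments are bounded by $CA^p/n$,
by \eqref{inc} and since $\sum_{a,s}a^ps^{-1-\delta}\leq CA^p$. Hence $\E[R']=0$ and $\E[(R')^2]\leq CA^{2p}/n$.

\vip

{\it Step 3.} We now bound what can go through each window, by showing that for all $s$,
\begin{equation}\label{flux}
\frac1n\sum_a a^pN(a,s)\leq C\min\{sM_\tau,s^3M_0\}.
\end{equation}

Fix $a$ and $s$. At each step counted by $N(a,s)$, we mark all the vertices of one component of type $(a,s)$ being merged.
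A vertex is marked at most $s$ times, because each time, the size of its component belongs to $[s,2s)$ and
strictly increases.

\vip

Each step marks a total weight at least $a$, and a marked vertex $v$ satisfies $W_\tau(v)\geq a$. Thus
$aN(a,s)\leq s\sum_v w_v\indiq_{\{W_\tau(v)\geq a\}}$. Multiplying by $a^{p-1}$ and summing over $a$, we get the first
bound. Each step also marks some vertex $v$ with $w_v\geq a/(2s)$. Thus $N(a,s)\leq s\sum_v\indiq_{\{2sw_v\geq a\}}$, and
$$
\sum_a a^pN(a,s)\leq Cs\sum_v((2sw_v)\land A)^p\leq Cs^3\sum_v\psi(w_v)=Cs^3nM_0.
$$

{\it Step 4.} We use the first bound of \eqref{flux} for $s>s_0$ and the second one for $s\leq s_0$.
The double sum in \eqref{sum} then contributes at most $Cs_0^{-\delta}M_\tau+Cs_0^2M_0$.
We choose $s_0$ such that $Cs_0^{-\delta}\leq 1/2$ and absorb the first term in the left-hand side.
This gives the result, with $R=2R'$.
\end{proof}

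If $\lambda>7/3$, then \eqref{up} implies that $n^{-1}\sum_i w_i^p$ is bounded for any $p\in(4/3,\lambda-1)$.
Theorem \ref{mr}-(i) is therefore a particular case of the following result, in which no power law is assumed.

\begin{prop}\label{pos}
Assume that $B=\sup_n n^{-1}\sum_i w_i^p<\infty$ for some $p\in(4/3,2)$. There is $t>0$, depending only on $p$ and
$B$, such that $L_n(t)/\sqrt n$ is bounded in probability.
\end{prop}

\begin{proof}
Note that $\max_i w_i\leq (Bn)^{1/p}=o(n)$. Since $p>4/3$, we can choose $\sigma\in(1/2,1)$ such that
$\eta=1-1/p-\sigma/2>0$. We take $K=\infty$, fix $t\in(0,1]$, and set
$\tau=\lfloor tn\rfloor\land\inf\{k:Z_k>2\}$. We write $M^A_k$ for $M_k$, and introduce
$$
X^A_k=\frac1n\sum_\Gamma S_\Gamma(S_\Gamma\land A),
$$
the sum being over the components of $G_k$. When two components with sizes $x$ and $y$ merge, $nX^A$ increases by at most
$2((xy)\land A^2)$. The smaller of two products is at most their geometric mean, so that for $k<\tau$,
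$$
n\E[X^A_{k+1}-X^A_k|\cF_k]\leq 2\Big(\sum_v\pi(v)\sqrt{S_k(v)}\Big)^4\leq 32.
$$
Recall that $X^A_0=1$ and $M^A_0\leq B$. With $A=n$, which truncates nothing, this estimate and Proposition \ref{key} give
\begin{equation}\label{mean}
\E[M^n_\tau]\leq C_*B\quad\hbox{and}\quad \E[X^n_\tau]\leq 33.
\end{equation}
With $A$ fixed, the martingale terms have variance $O(1/n)$, and we get
\begin{equation}\label{whp}
M^A_\tau\leq C_*B+1\quad\hbox{and}\quad X^A_\tau\leq 34\quad\hbox{whp.}
\end{equation}

By the H\"older inequality, for any family $\cG$ of components,
$$
\frac1n\sum_{\Gamma\in\cG}W_\Gamma S_\Gamma^\sigma\leq\Big(\frac1n\sum_{\Gamma\in\cG}W_\Gamma^p\Big)^{1/p}
\Big(\frac1n\sum_{\Gamma\in\cG}S_\Gamma^2\Big)^{\sigma/2}\Big(\frac{|\cG|}n\Big)^\eta.
$$
In $G_\tau$, the components of size $1$ contribute at most $1$ to $Z_\tau$. There are at most $tn$ other components,
and at most $2n/A$ components have a weight or a size greater than $A$. Consequently,
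$$
Z_\tau\leq 1+(M^A_\tau)^{1/p}(X^A_\tau)^{\sigma/2}\,t^\eta+(M^n_\tau)^{1/p}(X^n_\tau)^{\sigma/2}(2/A)^\eta.
$$
By \eqref{whp}, we can choose $t$, independently of $A$, such that the second term is at most $1/2$ whp.
By \eqref{mean}, the mean of the third term is at most $CA^{-\eta}$, with $C$ independent of $A$ and $n$.
Hence $\limsup_n\PP(Z_\tau>2)\leq 2CA^{-\eta}$. Letting $A\to\infty$, we deduce that $\tau=\lfloor tn\rfloor$ whp.
On this event $[L_n(t)]^2\leq nX^n_\tau$, and we conclude with \eqref{mean}.
\end{proof}

\section{About the size of the giant component}

From now on, the weights are scale-free with exponent $\lambda=2+\theta$. Observe that $5-2\lambda=1-2\theta$.
The upper bound is another application of Proposition \ref{key}, with truncations depending on $t$.

\begin{prop}\label{ub}
If $\theta<1/2$, there are $C,t_0>0$ such that for each $t\in(0,t_0]$, whp, $L_n(t)\leq Ct^{1/(1-2\theta)}n$.
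\end{prop}

\begin{proof}
For some small $\e>0$ to be chosen independently of $t$, we take
$$
p=3/2,\quad \sigma=1,\quad A=(\e/t)^{1/(1-2\theta)},\quad K=\sqrt\e A^\theta\quad\hbox{and}\quad D=A^{1/2-\theta}.
$$
We assume that $t\leq 1$ is small enough to have $A\geq1$ and $K\geq16$. These choices imply that
\begin{equation}\label{rel}
tD^2=\e,\qquad tDA^{1/2}/K=\sqrt\e\qquad\hbox{and}\qquad KDA^{-1/2}=\sqrt\e.
\end{equation}
By \eqref{up} and since $\theta<1/2$, there is $C_1$, depending only on $C_0$ and $\theta$, such that
$$
M_0\leq C_0^{3/2}\int_0^1x^{-1/(1+\theta)}\big(x^{-1/(1+\theta)}\land A\big)^{1/2}{\rm d}x\leq C_1D.
$$
We set $C_2=2C_*C_1$ and $\tau=\lfloor tn\rfloor\land\inf\{k:Z_k>2\hbox{ or }M_k>C_2D\}$.

\vip

{\it Step 1.} Proposition \ref{key} and \eqref{rel} give $M_\tau\leq(C_2/2+C_*C_2^2\sqrt\e)D+R$,
where $R\to0$ in probability. If $\e$ is small enough, we thus have $M_\tau\leq C_2D$ whp.

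\vip

{\it Step 2.} Write $\bar x=x\land K$ and $Y_k=n^{-1}\sum_\Gamma S_\Gamma(\bar S_\Gamma^2-1)$, so that $Y_0=0$.
As in \eqref{inc}, the merging of two components with sizes $y\leq x$ increases $nY$ by at most $7\bar x^2\bar y$.
Since $(xy)\land K\geq\bar x$, we deduce from \eqref{sel} that
$n\E[Y_{k+1}-Y_k|\cF_k]\leq 56Z_k^2\leq 224$ for $k<\tau$. The increments of $nY$ being bounded, $Y_\tau\leq225t$ whp.
But $\bar x^2\leq\frac43(\bar x^2-1)$ for $x\geq2$, so that whp, in $G_\tau$,
\begin{equation}\label{cube}
\frac1n\sum_{\Gamma:S_\Gamma\geq2}S_\Gamma\bar S_\Gamma^2\leq300t.
\end{equation}

{\it Step 3.} The components of size $1$ contribute at most $1$ to $Z_\tau$, and those with weight greater than $A$
contribute at most $KA^{-1/2}M_\tau$. We apply the H\"older inequality to the other ones. Using Step 1,
\eqref{cube} and \eqref{rel}, we find that whp,
$$
Z_\tau\leq1+KA^{-1/2}M_\tau+M_\tau^{2/3}(300t)^{1/3}\leq1+C_2\sqrt\e+(300C_2^2\e)^{1/3},
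$$
which is smaller than $2$ if $\e$ is small enough. Together with Step 1, this shows that $\tau=\lfloor tn\rfloor$ whp.
Then \eqref{cube} gives $L_n(t)\leq\max\{K,300tn/K^2\}$, and $t/K^2=(t/\e)^{1/(1-2\theta)}$.
\end{proof}

For the lower bound, we first need a component with a macroscopic weight, however small:
\begin{equation}\label{seed}
\begin{array}{c}
\hbox{for each $t>0$, there is $u>0$ such that whp,}\\
\hbox{some component $\Gamma$ satisfies $\pi(\Gamma)\geq u$ at time $t$.}
\end{array}
\end{equation}
The edges touching this component lose against the edges between small components, and this speeds up the merging
of the hubs.

\begin{prop}\label{lb}
(i) If $\theta<1/3$, then \eqref{seed} holds.

\vip

(ii) If $\theta<1/2$ and \eqref{seed} holds, there are $c,t_0>0$ such that for each $t\in(0,t_0]$, whp,
$L_n(t)\geq ct^{1/(1-2\theta)}n$.
\end{prop}

\begin{proof}
By Remark \ref{tr}-(b) with $H=H_u$, some component satisfies $\pi(\Gamma)\geq u/2$ at time $9C_0u^{1/\theta-3}$, whp.
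If $\theta<1/3$, this time tends to $0$ with $u$, which proves (i). For (ii), we say that $(t,u)$ is \textit{reached} if
for each fixed $K\geq1$, whp, $\pi(\{v:S_{\lfloor tn\rfloor}(v)\geq K\})\geq u$.

\vip

{\it Step 1.} We show that if $(t,u)$ is reached and $u\leq1/4$, then so is $(t+C_3u^{1/\theta-2},2u)$, where
$C_3=4^{1+1/\theta}C_0$.

\vip

Fix $K$. Whp, $\pi(\{S_k\geq K^2\})\geq u$ for all $k\geq\lfloor tn\rfloor$. Consider such a step, and assume that
$\pi(\{S_k\geq K\})<2u$. The set $H'=\{v\in H_{4u}:S_k(v)<K\}$ then satisfies $\pi(H')\geq2u$.
If $v_1,v_2\in H'$ lie in distinct components and if $S_k(v_3)\geq K^2$, the edge $v_1v_2$ is added, and the number
of components meeting $H_{4u}$ decreases. For $n$ large, this has probability at least
$(4u^2-K\max_iw_i/n)u\geq3u^3$. It can happen at most $C_3u^{1+1/\theta}n$ times, by \eqref{low}.
By Remark \ref{tr}-(a), whp, this situation does not last for a time $C_3u^{1/\theta-2}$.

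\vip

{\it Step 2.} Let $t\in(0,1]$ be such that $u=t^{\theta/(1-2\theta)}\leq1/4$. By \eqref{seed} and since $\max_iw_i=o(n)$,
there is $j\geq1$ such that $(t,2^{-j}u)$ is reached. We apply Step 1 $j$ times. The durations form a geometric sequence,
with $1/\theta-2>0$ and $u^{1/\theta-2}=t$. Hence $(C_4t,u)$ is reached, for some $C_4$ independent of $t$ and $j$.
We now apply Remark \ref{tr}-(b) at time $C_4t$ to the union of the components with size at least $K=9/(tu^4)$,
of which there are at most $n/K$. Whp, some component $\Gamma$ satisfies $\pi(\Gamma)\geq u/2$ at time $(C_4+1)t$.

\vip

{\it Step 3.} We follow this component for an additional time $t$. If $\pi(\Gamma)$ exceeds $1/2$, then
$S_\Gamma\geq c_0n$. Otherwise, at each step, both proposed edges join $\Gamma$ to its complement with probability
at least $(u/4)^2$, and $\Gamma$ then gains at least one vertex. By the law of large numbers, whp,
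$$
L_n((C_4+2)t)\geq\min\{c_0,u^2t/32\}\,n.
$$
Since $u^2t=t^{1/(1-2\theta)}$, this proves (ii).
\end{proof}

The proofs of (i) and of Step 3 do not use the product rule. Thus no way of choosing between the two edges gives
$t_c>0$ when $\lambda<7/3$, even with full knowledge of the weights. In this sense the product rule achieves
the best possible value of $\lambda_c$.

\section{About criticality}

When $\lambda=7/3$, the set $H_u$ has about $u^4n$ vertices, and Remark \ref{tr}-(b) only gives a time of order $1$,
for any $u$. But an edge inside $H_u$ may also win against an edge with one much larger and one much smaller
endpoint. There are many scales for such a competitor, which suggests a logarithmic gain.
We have little information on the distribution of the sizes, so we show that some gain occurs for any
distribution with polynomially growing quantiles.

\begin{prop}\label{crit}
If $\lambda=7/3$, then \eqref{seed} holds.
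\end{prop}

\begin{proof}
We fix $t\in(0,1]$ and a multiple $J$ of $4$. We call $\Omega$ the event that at time $3t$, each component satisfies
$\pi(\Gamma)<2^{-J-1}$. It suffices to prove that $\PP(\Omega)\to0$ if $J$ is large enough.
The constants below may depend on $t$ and $C_0$, but not on $J$.

\vip

For $2\leq j\leq J$, we set $H^j=H_{2^{2-j}}$. Since $\theta=1/3$, \eqref{low} gives $|H^j|\leq C_52^{-4j}n$,
with $C_5=256C_0$. For $x\in(0,1]$ and $0\leq j\leq J$, we define
$$
q_k(x)=\max\{s\geq1:\pi(\{S_k\geq s\})\geq x\}\quad\hbox{and}\quad f_k(j)=\log_2q_k(2^{-j}).
$$
Then $f_k(j)$ is nonnegative and is nondecreasing in $j$ and in $k$.

\vip

{\it Step 1.} We show that there is $B\geq1$ such that whp on $\Omega$,
\begin{equation}\label{lin}
2j-B\leq f_k(j)\leq4j+B\quad\hbox{for all $2\leq j\leq J$ and $tn\leq k<2tn$.}
\end{equation}

Let $s=9\cdot2^{4j}/t$. If $q_{\lfloor2tn\rfloor}(2^{-j})\geq s$, we apply Remark \ref{tr}-(b) at time $2t$ to the union
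of the components with size at least $s$, with $u=2^{-j}$ and $h=1/s$. Whp, we get a component with
$\pi(\Gamma)\geq2^{-j-1}$ at time $3t$, which is excluded on $\Omega$. This proves the upper bound.

\vip

Let now $s=t2^{2j}/(9C_5)$, and assume that $q_{\lfloor tn\rfloor}(2^{-j})<s$. For each $k\leq tn$, the set
$\{v\in H^j:S_k(v)<s\}$ has measure at least $2^{-j}$, and its vertices lie in components with measure $o(1)$.
So with probability at least $2^{-2j}/4$, both proposed edges join one of these vertices to another component,
and the size seen by this vertex increases. This can happen at most $s|H^j|$ times. By Remark \ref{tr}-(a),
we get whp $t2^{-2j}/4\leq2C_5s2^{-4j}$, which is false. This proves the lower bound.

\vip

{\it Step 2.} For $f:\{0,\dots,J\}\to[0,\infty)$, we set
$$
\Lambda_f(j)=\sum_{i,i'=0}^J2^{2j-i-i'}\indiq_{\{f(i)+f(i')>2f(j)\}}.
$$
We check that whp on $\Omega$, we have $\sum_{k<2tn}\Lambda_{f_k}(j)\leq2C_5n$ for all $2\leq j\leq J$.

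\vip

Under $\pi$, the law of $S_k$ is that of $q_k(U)$ with $U$ uniform on $(0,1]$, and $q_k$ is nonincreasing.
Splitting $(0,1]$ into dyadic intervals, we see that
$$
\PP\big(S_k(v_3)S_k(v_4)>[q_k(2^{-j})]^2\,\big|\,\cF_k\big)\geq2^{-2j-2}\Lambda_{f_k}(j).
$$
The set $\{v\in H^j:S_k(v)\leq q_k(2^{-j})\}$ has measure at least $3\cdot2^{-j}$. As long as each component satisfies
$\pi(\Gamma)<2^{-J-1}$, the vertices $v_1$ and $v_2$ belong to this set and to distinct components with probability
at least $4\cdot2^{-2j}$. The number of components meeting $H^j$ then decreases with probability at least
$2^{-4j}\Lambda_{f_k}(j)$. It remains to apply Remark \ref{tr}-(a).

\vip

{\it Step 3.} Assume that $\PP(\Omega)$ does not tend to $0$. For some large $n$, there is an outcome for which the
conclusions of Steps 1 and 2 hold. Averaging over $k\in[tn,2tn)$ and increasing $B$, independently of $J$,
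we find a nondecreasing function $f=f_k\geq0$ satisfying the bounds of \eqref{lin} and
\begin{equation}\label{small}
\sum_{j=2}^J\Lambda_f(j)\leq BJ.
\end{equation}
We will show that no such function exists if $J$ is large. Set $h=\lceil\log_2(BJ)\rceil$.
Since $2^{2h}>BJ$, \eqref{small} implies that $f$ is nearly concave:
\begin{equation}\label{conc}
f(i)+f(i')\leq2f(j)\quad\hbox{if $2\leq j\leq J$, $0\leq i,i'\leq J$ and $i+i'\leq2j-2h$.}
\end{equation}
Let us deduce that, $J$ being large,
\begin{equation}\label{lip}
f(j+2h)-f(j)\leq40h\quad\hbox{for all $j\in[J/8,7J/8]$.}
\end{equation}
We put $y=j+2h$ and $g(l)=f(y)-f(y-l)$. By \eqref{conc}, $g(2l+2h)\geq2g(l)$ whenever $2l+2h\leq y$.
The numbers $l_r=2h(2^{r+1}-1)$ satisfy $l_{r+1}=2l_r+2h$, and the largest $r$ with $l_r\leq y$ satisfies
$2^r>y/(8h)$. Hence $g(2h)\leq2^{-r}g(l_r)\leq8hf(y)/y\leq40h$, by \eqref{lin}.

\vip

{\it Step 4.} Set $d_0=\lfloor J^{1/3}\rfloor$ and, for $j\in[J/8,7J/8]$ and $1\leq d\leq d_0$,
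$$
\Delta(j,d)=f(j+1+d)+f(j+1-d)-2f(j).
$$
By \eqref{conc} and \eqref{lip}, $\Delta(j,d)\leq2f(j+1+h)-2f(j)\leq80h$. Each $d$ with $\Delta(j,d)>0$
contributes at least $1/4$ to $\Lambda_f(j)$. Therefore
\begin{equation}\label{above}
\sum_{d=1}^{d_0}\Delta(j,d)\leq320h\Lambda_f(j).
\end{equation}
Fix a $C^2$ function $\varphi:\mathbb{R}\to[0,1]$, supported in $[1/8,7/8]$ and equal to $1$ on $[1/4,3/4]$,
and write $\varphi_j=\varphi(j/J)$. Shifting the indices, we get
$$
\sum_j\varphi_j\Delta(j,d)=2\sum_j\varphi_j[f(j+1)-f(j)]+\sum_jf(j+1)[\varphi_{j+d}+\varphi_{j-d}-2\varphi_j].
$$
By \eqref{lin}, the first term is at least $2[f(3J/4)-f(J/4)]\geq J-4B$. The second one is at most
$5\|\varphi''\|_\infty d^2$ in absolute value, because $f\leq5J$. For $J$ large, we thus have
$\sum_j\varphi_j\Delta(j,d)\geq J/2$ for all $d\leq d_0$. Summing over $d$ and using \eqref{above} and \eqref{small},
we obtain $d_0J/2\leq320hBJ$. This is false for $J$ large, since $h=O(\log J)$.
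\end{proof}

\end{document}
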